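# A short proof of the sharp transition at max{β, δ} for the almost Mathieu operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** He and Wang proved that any two positive finite resonance exponents β, δ are realized by a frequency and a phase for which the almost Mathieu operator passes from singular continuous spectrum to Anderson localization exactly at ln|λ| = max{β, δ}. We give a short proof with an explicit frequency and a rational phase. By Chambers' formula, a certain trace vanishes to at most second order in the phase. A generalized eigenfunction that does not decay exponentially would force it to vanish, approximately, to third order.

## 1. Introduction

Consider the operator on $\ell^2(\mathbb Z)$
$$
(H_{\lambda,\alpha,\theta}u)(k)=u(k+1)+u(k-1)+2\lambda\cos 2\pi(\theta+k\alpha)\,u(k).
$$
Write $L=\ln|\lambda|$ and $\|x\|_{\mathbb T}=\operatorname{dist}(x,\mathbb Z)$, and set
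$$
\beta(\alpha)=\limsup_{|k|\to\infty}\frac{-\ln\|k\alpha\|_{\mathbb T}}{|k|},\qquad
\delta(\alpha,\theta)=\limsup_{|k|\to\infty}\frac{-\ln\|2\theta+k\alpha\|_{\mathbb T}}{|k|}.
$$
*Anderson localization* means pure point spectrum with exponentially decaying eigenfunctions.

**Known results.** The transition from singular continuous spectrum to localization occurs:

- at $L=\beta$ for typical phases (Avila–You–Zhou [AYZ], Jitomirskaya–Liu [JL1]);
- at $L=\delta$ for Diophantine frequencies (Jitomirskaya–Liu [JL2]);
- at $L=2\beta$ when $2\theta\in\alpha\mathbb Z+\mathbb Z$ (Liu [L2, L3]).

Liu [L1] showed that the transition is not always at $\beta+\delta$. For prescribed exponents with $\delta\ge100\beta$, he constructed examples where it occurs at $\delta$. He and Wang [HW, Theorem 1.1] obtained a transition at $\max\{\beta,\delta\}$ for arbitrary prescribed exponents, settling Conjecture 4 of [L1]. Theirs is the only earlier proof I know. We prove their theorem in the following explicit form.

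**Theorem.** *Let $0<\mu,\kappa<\infty$, and fix an even integer $N\ge\kappa/\mu$. Put $\tau_n=\mu$ for even $n$ and $\tau_n=\kappa$ for odd $n$. Define $\omega=[0;a_1,a_2,\dots]$, with convergents $p_n/q_n$, by*
$$
a_1=1,\qquad a_{n+1}=N\lceil e^{\tau_nq_n}\rceil\quad(n\ge1).
$$
*Let $\alpha=\omega/N$ and $\theta=-1/(2N)$. Then $\beta(\alpha)=\mu$ and $\delta(\alpha,\theta)=\kappa$, and $H=H_{\lambda,\alpha,\theta}$ has*

1. *Anderson localization if $L>\max\{\mu,\kappa\}$;*
2. *purely singular continuous spectrum if $0<L<\max\{\mu,\kappa\}$.*

**What is new.** The example and the proof of localization are new. In [HW], the phase is built from nested intervals. Localization is then proved through Green's functions, Lagrange interpolation, estimates of trigonometric products and block expansions. Nonresonant sites and three kinds of resonant sites are treated separately, and the resulting inequalities are iterated.

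None of this is used here. The rational phase makes both kinds of resonance come from the single continued fraction of $\omega$. Localization then follows from Chambers' formula, an inequality for $2\times2$ matrices, and Taylor's theorem.

The idea of alternating the two kinds of resonance between even and odd scales comes from [L1, HW]. Playing two distant sites against the degree of a trigonometric polynomial goes back to Jitomirskaya [J]; see [HS] for a version that counts zeros. Part 2 follows from [AYZ, JL2], and [HW] quotes it. We include a short proof for completeness.

**Quoted facts.** For $E,z\in\mathbb R$ and integers $a\le b$, let
$$
A(z)=\begin{pmatrix}E-2\lambda\cos2\pi z&-1\\1&0\end{pmatrix},\qquad
A_{a,b}(z)=A(z+(b-1)\alpha)\cdots A(z+a\alpha),
$$
with $A_{a,a}$ the identity. For a sequence $u$, write $U(k)=(u(k),u(k-1))^\top$, and similarly for other letters. If $H_{\lambda,\alpha,z}u=Eu$, then $U(b)=A_{a,b}(z)U(a)$.

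We use three standard facts, valid for every irrational frequency, every phase and every $L>0$.

- **(I)** (Shnol's theorem [B].) The spectral measures of $H$ are carried by those $E\in\sigma(H)$ for which $Hu=Eu$ has a nonzero real solution with $|u(k)|\le C(1+|k|)$.
- **(II)** The Lyapunov exponent equals $L$ on $\sigma(H)$ [BJ]. Hence, by [Fu], for $E\in\sigma(H)$ and $\varepsilon>0$ there is $C$ such that $\|A_{a,b}(z)\|\le Ce^{(L+\varepsilon)(b-a)}$ for all $a\le b$ and all real $z$.
- **(III)** $H$ has no absolutely continuous spectrum [LS].

## 2. Arithmetic

Throughout, $n$ is large and is dropped from the notation:
$$
p=p_n,\qquad q=q_n,\qquad \tau=\tau_n,\qquad \eta=|q\omega-p|,\qquad \tilde\alpha=\frac{p}{Nq}.
$$
Since $1/(2q_{n+1})\le\eta\le1/q_{n+1}$, we have
$$
\eta=e^{-\tau q+o(q)},\qquad |\alpha-\tilde\alpha|=\frac{\eta}{Nq}.\tag{1}
$$
Say that an integer $k$ has *level* $n$ if $q_n/2\le|k|<q_{n+1}/2$. In that case
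$$
|k(\alpha-\tilde\alpha)|\le\frac1{2Nq}.\tag{2}
$$

We have $q_0=q_1=1$, $p_0=0$ and $p_1=1$, and $N$ divides $a_2,a_3,\dots$. The recurrences for convergents therefore give $q\equiv1\pmod N$ and the table below. In it, $T$ is the reduced denominator of $\tilde\alpha$, and the last column defines $Q$.

| $n$ | $p \bmod N$ | $\theta+q\tilde\alpha \bmod 1$ | $T$ | $Q$ |
|---|---|---|---|---|
| even | $0$ | $\theta$ | $q$ | $2q$ |
| odd | $1$ | $-\theta$ | $Nq$ | $Nq$ |

In both cases $Q\tilde\alpha\in\mathbb Z$ and $2q\le Q\le Nq$.

**The exponents.** Let $k$ have level $n$, and let $t\in\{0,2\theta\}$. The number $t+k\tilde\alpha$ lies in $\frac1{Nq}\mathbb Z$. If it is not an integer, then $\|t+k\alpha\|_{\mathbb T}\ge1/(2Nq)$ by (2), so such $k$ contribute zero to the upper limits.

If it is an integer, then $\|t+k\alpha\|_{\mathbb T}=|k|\eta/(Nq)$. Among these $k$, the ratio $-\ln\|t+k\alpha\|_{\mathbb T}/|k|$ is largest when $|k|$ is smallest.

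- For $t=0$, the smallest $|k|$ is $T$. The ratio is $\mu+o(1)$ for even $n$ and $\kappa/N+o(1)$ for odd $n$. Since $\kappa/N\le\mu$, we get $\beta(\alpha)=\mu$.
- For $t=2\theta$, integrality means $kp\equiv q\pmod{Nq}$, that is, $k=\ell q$ with $\ell p\equiv1\pmod N$. This is impossible for even $n$. For odd $n$, the smallest choice is $k=q$, with ratio $\kappa+o(1)$. Hence $\delta(\alpha,\theta)=\kappa$.

## 3. Three lemmas

Fix $L>0$ and $E\in\sigma(H)$. We work along a sequence of $n\to\infty$ and write
$$
X\lesssim Y\quad\text{if}\quad X\le e^{o(q)}Y,
$$
uniformly in the phases and indices in the stated ranges. Put $M_{a,b}=e^{-L(b-a)}A_{a,b}$. A tilde on $A_{a,b}$ or $M_{a,b}$ means that $\alpha$ is replaced by $\tilde\alpha$.

The first lemma is routine; compare [L3, §2] for the derivative bounds.

**Lemma 1.** *For $-Nq\le a\le b\le Nq$ and real $z$,*
$$
\|M_{a,b}(z)\|,\ \|M_{a,b}'(z)\|,\ \|M_{a,b}''(z)\|\lesssim1,\qquad
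\|\tilde M_{a,b}(z)-M_{a,b}(z)\|\lesssim\eta .
$$

*Proof.* The bound on $M_{a,b}$ is (II). By the product rule, each of the two derivatives is a sum of $O(q^2)$ terms. Each term is a product of at most three blocks $M_{i,j}$ and at most two bounded matrices, so the derivative bounds follow.

Next,
$$
\tilde M_{a,b}-M_{a,b}=\sum_{k=a}^{b-1}M_{k+1,b}\,(\tilde M_{k,k+1}-M_{k,k+1})\,\tilde M_{a,k},
$$
and the middle factor is $O(\eta)$ by (1). Let $K$ be the maximum of $\|\tilde M_{a,b}(z)\|$ over the stated range. The sum has norm $\lesssim\eta K$, so $K\lesssim1+\eta K$. As $\eta$ is exponentially small, $K\lesssim1$, and the last bound follows. ∎

Define
$$
F(z)=e^{-LQ}\bigl(2+\operatorname{tr}\tilde A_{0,Q}(z)\bigr).
$$
By cyclicity of the trace, $F(z+\tilde\alpha)=F(z)$. The next lemma says that $F$ cannot vanish to more than second order at $\theta$.

**Lemma 2.** *If $|h|\le1/(2Nq)$, then $h^2\le|F(\theta)|+|F(\theta+h)|$.*

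*Proof.* The function $f(z)=e^{-LT}\operatorname{tr}\tilde A_{0,T}(z)$ is a real trigonometric polynomial of degree $T$. It has period $\tilde\alpha$, hence period $1/T$. Its top coefficient is $e^{-LT}(-\lambda)^Te^{\pi i(T-1)T\tilde\alpha}=\pm1$. This gives Chambers' formula [C],
$$
f(z)=\text{const}\pm2\cos2\pi Tz.
$$
Using $|\sin\pi x|\ge2\|x\|_{\mathbb T}$ and $|Th|\le\frac12$, we obtain
$$
\Delta:=|f(\theta+h)-f(\theta)|=4\,|\sin\pi Th|\,|\sin\pi(2T\theta+Th)|\ge16\,T|h|\,\|2T\theta+Th\|_{\mathbb T}.
$$

If $n$ is odd, then $2T\theta=-q$ is an integer and $F-f$ is constant. So $|F(\theta)|+|F(\theta+h)|\ge\Delta\ge16T^2h^2$.

If $n$ is even, then $2T\theta\equiv-1/N\pmod 1$ and $|Th|\le1/(2N)$. So $\Delta\ge8q|h|/N\ge2|h|$. Also $F=f^2$, because $2+\operatorname{tr}(B^2)=(\operatorname{tr}B)^2$ for $B\in SL_2(\mathbb R)$. Hence $F(\theta)+F(\theta+h)\ge\Delta^2/2\ge h^2$. ∎

Call a phase $\xi$, which may depend on $n$, a *centre* if $H_{\lambda,\alpha,\xi}v=Ev$ has a nonzero real solution with
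$$
\|V(k)\|\lesssim\|V(0)\|\qquad(|k|\le q).
$$
Centres are approximate zeros of the normalized transfer matrices.

**Lemma 3.** *Let $\xi$ be a centre. Then $-\xi$ is a centre, and so is $\xi+j\alpha$ for integers $j=o(q)$. Moreover,*
$$
\|M_{-r,r}(\xi)\|\lesssim e^{-Lr}\qquad(0\le r\le q).
$$

*Proof.* Consecutive norms $\|V(k)\|$ differ by at most a fixed factor, so moving an index by $o(q)$ costs a factor $e^{o(q)}$. The first two claims follow by using the solutions $v(-k)$ and $v(k+j)$, whose vectors at $k$ have norms $\|V(1-k)\|$ and $\|V(k+j)\|$.

For $B,D\in SL_2(\mathbb R)$ and a unit vector $w$,
$$
\|BD\|\le\|Bw\|\,\|D\|+\|B\|\,\|D^{-1}w\|.
$$
Indeed, let $J$ be the rotation by $\pi/2$. Then $BD=(Bw)(D^\top w)^\top+(BJw)(D^\top Jw)^\top$, and $D^\top J=JD^{-1}$.

Normalize $\|V(0)\|=1$, and take $w=V(0)$, $B=A_{0,r}(\xi)$ and $D=A_{-r,0}(\xi)$. The vectors $Bw=V(r)$ and $D^{-1}w=V(-r)$ have norm $\lesssim1$, while $\|B\|,\|D\|\lesssim e^{Lr}$. Thus $\|A_{-r,r}(\xi)\|\lesssim e^{Lr}$. Divide by $e^{2Lr}$. ∎

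## 4. Localization

Let $L>\max\{\mu,\kappa\}$. By (I), it suffices to prove that every solution $u$ as in (I) decays exponentially. Suppose that one does not.

For an integer interval $I=[b,b')$, write $M_I=M_{b,b'}$. We will use the following estimate. If $-q\le a\le0$ and $I_1,I_2,\dots$ are at most three disjoint subintervals of $[a,a+Q)$, then
$$
|F(z)|\lesssim\eta+\prod_j\|M_{I_j}(z)\|.\tag{3}
$$
Indeed, $F=2e^{-LQ}+\operatorname{tr}\tilde M_{a,a+Q}$ by cyclicity, and $e^{-LQ}\lesssim\eta$. By Lemma 1, replacing $\tilde M$ by $M$ costs $\lesssim\eta$, and the blocks outside the $I_j$ have norm $\lesssim1$.

**Step 1: two centres.** Since $u$ grows at most linearly, $\theta$ is a centre.

Fix $\gamma>0$. For $m\in\mathbb Z$, let $y=y(m)$ maximize $\|U(y)\|e^{-\gamma|y-m|}$. Then $\|U(m)\|\le\|U(y)\|e^{-\gamma|y-m|}$. As $u$ does not decay exponentially, the set of points $y(m)$ is unbounded. By maximality and the triangle inequality, each of them satisfies
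$$
\|U(y+k)\|\le e^{\gamma|k|}\|U(y)\|\qquad(k\in\mathbb Z).
$$

Take $\gamma=1,\frac12,\frac13,\dots$ and choose such points with increasing levels. This gives a sequence of $n\to\infty$, and integers $y$ of level $n$, for which $\theta+y\alpha$ is a centre.

Let $x\in[0,Q)$ be the residue of $y$ modulo $Q$. Pass to a subsequence on which the parity of $n$ is fixed, so that $\tau$ and $Q/q$ are constant, and on which $x/q$ converges to some $s$. Put $S=\{0,1,Q/q\}$.

**Step 2: the drift is exponentially small.** Let $h=y(\alpha-\tilde\alpha)$, so that $F(\theta+h)=F(\theta+y\alpha)$. By (2), Lemma 2 applies to $h$. Use (3) with the single interval $[-q,q)$, and Lemma 3 at both centres:
$$
h^2\le|F(\theta)|+|F(\theta+y\alpha)|\lesssim\eta+e^{-Lq}\lesssim\eta.\tag{4}
$$

**Step 3: first-order vanishing.** Fix $\varepsilon>0$ with $3L\varepsilon<\tau$ and $2L\varepsilon<L-\tau$. In particular $\varepsilon<1/3$. If $s\notin S$, require also that $2\varepsilon<\operatorname{dist}(s,S)$. Put
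$$
r=\lfloor\varepsilon q\rfloor,\qquad\rho=e^{-Lr}.
$$
By (1) and (4),
$$
\eta\lesssim\rho^3,\qquad|h|\lesssim\rho,\qquad e^{-L(q-r)}\lesssim\eta\rho.\tag{5}
$$

For $c\in\{0,q,x\}$, the phase $\theta+c\alpha$ lies within $\eta+|h|\lesssim\rho$ of a centre, modulo 1. These centres are, respectively,
$$
\theta,\qquad \theta+q\tilde\alpha\equiv\pm\theta,\qquad \theta+x\tilde\alpha+h\equiv\theta+y\alpha .
$$
Lemma 3 and the first-derivative bound of Lemma 1 therefore give
$$
\|M_{c-r,c+r}(z)\|=\|M_{-r,r}(z+c\alpha)\|\lesssim\rho
\qquad\bigl(c\in\{0,q,x\},\ |z-\theta|\le\rho\bigr).\tag{6}
$$

**Step 4: third-order vanishing.** We claim that
$$
|F(z)|\lesssim\rho^3\qquad(|z-\theta|\le\rho).\tag{7}
$$

*Case $s\notin S$.* The three intervals $[c-r,c+r)$ in (6) are disjoint and lie in $[-r,Q-r)$. So (7) follows from (3), (5) and (6).

*Case $s\in S$.* There is an integer $y^*=y+o(q)$ congruent to $0$ or $q$ modulo $Q$. Since $|y|\ge q/2$, it is a nonzero multiple of $q$, and $q\le|y^*|\le2|y|$. By Lemma 3, the phase
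$$
\theta+y^*\alpha\equiv\pm\theta+y^*(\alpha-\tilde\alpha)\pmod 1
$$
is a centre, and so is its negative. We thus obtain a centre $\theta+h^*$ with
$$
\eta/N\le|h^*|\le2|h|\lesssim\rho.
$$

Put $G=M_{-(q-r),\,q-r}$. By Lemma 3 and (5), both $G(\theta)$ and $G(\theta+h^*)$ have norm $\lesssim\eta\rho$. Since $\|G''\|\lesssim1$, Taylor's theorem gives
$$
\|G'(\theta)\|\lesssim\frac{\eta\rho}{|h^*|}+|h^*|\lesssim\rho .
$$
A second application gives $\|G(z)\|\lesssim\rho^2$ for $|z-\theta|\le\rho$.

Now apply (3) with $a=r-q$ and the intervals $[r-q,q-r)$ and $[q-r,q+r)$. They fit in $[a,a+Q)$ because $Q\ge2q$. The first contributes $\rho^2$, and the second contributes $\rho$ by (6). This proves (7).

**Conclusion.** Lemma 2 and (7) give
$$
\rho^2\le|F(\theta)|+|F(\theta+\rho)|\lesssim\rho^3 .
$$
This is impossible, since $\rho=e^{-L\varepsilon q+O(1)}$. Part 1 is proved. ∎

## 5. Singular continuous spectrum

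Let $0<L<\max\{\mu,\kappa\}$. By (III), it suffices to exclude eigenvalues. We use the repetition argument of Gordon [G] and the reflection argument of Jitomirskaya–Simon [JS], whose sharp forms are due to [AYZ] and [JL2].

Suppose that $Hu=Eu$ with $u$ real and $\|u\|_{\ell^2}=1$. Then $U(0)\ne0$, and $U(k)\to0$ as $|k|\to\infty$.

**Case $L<\mu$.** Let $n\to\infty$ through even values, and put $B=A_{0,q}(\theta)$. Since $\|q\alpha\|_{\mathbb T}\le\eta$, Lemma 1 shows that $A_{-q,0}(\theta)$ and $A_{q,2q}(\theta)$ differ from $B$ by at most $e^{Lq+o(q)}\eta=o(1)$. Taking adjugates gives $A_{-q,0}(\theta)^{-1}=B^{-1}+o(1)$. The identity $B+B^{-1}=(\operatorname{tr}B)\,\mathrm{Id}$ then yields
$$
(\operatorname{tr}B)\,U(0)=U(q)+U(-q)+o(1),\qquad
(\operatorname{tr}B)\,U(q)=U(2q)+U(0)+o(1).
$$
The first relation forces $\operatorname{tr}B\to0$. The second then forces $U(0)=0$, a contradiction.

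**Case $L<\kappa$.** Let $n\to\infty$ through odd values. Since $N$ is even and $q\equiv1\pmod N$, we can write $q=2m-1$. Put $v(k)=u(q-k)$ and $g=(H-E)v$. The cosine is even and $\|2\theta+q\alpha\|_{\mathbb T}\le\eta$, so $|g(k)|\le C\eta|v(k)|$.

The Wronskian $w(k)=u(k)v(k-1)-u(k-1)v(k)$ vanishes at infinity and satisfies $w(k+1)-w(k)=-u(k)g(k)$. By Cauchy–Schwarz,
$$
|u(m)^2-u(m-1)^2|=|w(m)|\le C\eta .
$$
So $|u(m)\pm u(m-1)|\le\sqrt{C\eta}$ for one choice of sign. With that sign, $\psi=u\pm v$ satisfies $\|\Psi(m)\|=O(\sqrt\eta)$ and $\|(H-E)\psi\|_\infty=O(\eta)$.

Solve backwards from $m$ to $0$ by variation of constants. Since $\|A_{0,k}(\theta)^{-1}\|=\|A_{0,k}(\theta)\|\lesssim e^{Lq/2}$ for $0\le k\le m$, we get
$$
\|\Psi(0)\|\lesssim e^{Lq/2}(\sqrt\eta+q\eta)\lesssim e^{-(\kappa-L)q/2}.
$$
But $\Psi(0)=U(0)\pm(u(q),u(q+1))^\top\to U(0)\ne0$. This contradiction proves part 2 and completes the proof of the Theorem. ∎
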